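\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Counting periodic orbits of planar flows:\\ the exact domain of computability and the complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gra\c{c}a and Zhong proved that the number of periodic orbits is computable for structurally stable vector fields on the disk, and asked for the complexity of this computation. We show that the number is computable wherever it is finite and locally constant in the $C^1$ topology, which is the largest possible domain, and we describe this domain dynamically. For fields with Lipschitz derivative, the count takes time polynomial in $1/\delta$, or space polynomial in $\log(1/\delta)$, where $\delta$ is the distance to the nearest change of the count. In terms of $\log(1/\delta)$ the problem is PSPACE-complete. After a random perturbation, $1/\delta$ is polynomially bounded with high probability. The main tool is a closing lemma with polynomial bounds that allows degenerate equilibria.
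\end{abstract}

\section{Introduction}

The second part of Hilbert's 16th problem concerns the number and position of the limit cycles of a planar polynomial vector field; see \cite{Ily02} for its history. A recent preprint \cite{OAI26} bounds this number in terms of the degree, but the bound is ineffective. The algorithmic side of the question was studied by Gra\c{c}a and Zhong \cite{GZ22} for systems
\[
x'=f(x),\qquad f\in C^1(\D;\R^2),
\]
on the closed unit disk $\D$. Write $N(f)$ for the number of periodic orbits contained in $\D$, and $\mathcal X(\D)$ for the set of fields that point strictly inwards along $\partial\D$. They showed that $N$ is not computable, even for polynomials with real coefficients. Their main positive result \cite[Theorem B]{GZ22} is that $N$ is computable on the set $SS_2\subset\mathcal X(\D)$ of structurally stable fields. It comes with no bound on the running time, and their paper ends by asking for one.

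\bigskip
\textbf{Problem.} For which vector fields can $N(f)$ be computed, and at what cost?
\bigskip

Both answers are given by the number
\[
\delta(f)=\sup\{\delta\ge0:\ N(g)=N(f)<\infty\text{ whenever }\|g-f\|_1<\delta\},
\]
where $\|\cdot\|_1$ is the $C^1$ norm. We call $f$ \emph{count-stable} if $\delta(f)>0$. No condition is imposed at the boundary.

\bigskip
\textbf{Theorem A.} There is an algorithm which halts exactly on the count-stable fields $f\in C^1(\D;\R^2)$. It returns $N(f)$, and it can depict each periodic orbit with any precision. A field is count-stable if and only if:
\begin{enumerate}
\item[(i)] it has no zero at which $\tr Df=0\le\det Df$;
\item[(ii)] its zero set contains no Jordan curve;
\item[(iii)] every chain recurrent point which is not a zero lies on a hyperbolic periodic orbit in the interior of $\D$.
\end{enumerate}
If $SS_2\subset U\subset\mathcal X(\D)$ and $N$ is computable on $U$, then every field in $U$ is count-stable.
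\bigskip

Thus saddle-nodes, arcs of equilibria and saddle connections are all permitted, provided that they do not close up into a loop. The last assertion says that the hypothesis cannot be weakened any further.

Let $\mathcal L$ be the class of fields with $\|f\|_1\le1$ whose derivative is $1$-Lipschitz. Every $C^2$ field has a positive multiple in $\mathcal L$.

\bigskip
\textbf{Theorem B.} For count-stable $f\in\mathcal L$, the number $N(f)$ can be computed in time $(2/\delta(f))^{O(1)}$. It can also be computed in space $O(\log^2(2/\delta(f)))$. Neither algorithm needs to know $\delta(f)$.
\bigskip

The next theorem shows that the time bound is optimal up to the exponent. With Theorem B, it also shows that counting is PSPACE-complete for polynomial-time computable families in $\mathcal L$ whose $\delta(f)$ is at least inverse exponential.

\bigskip
\textbf{Theorem C.}
\begin{enumerate}
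\item For small $\delta$ there is $f\in\mathcal L$ with $\delta(f)\ge\delta$ on which any algorithm that never errs on $\mathcal L$ must evaluate the field at $\Omega(1/\delta)$ points before halting.
\item To each quantified Boolean formula $\Phi$ one can associate a field $f_\Phi\in\mathcal L\cap SS_2$ with $\delta(f_\Phi)\ge2^{-\mathrm{poly}(|\Phi|)}$, such that $N(f_\Phi)=3$ if $\Phi$ is true and $N(f_\Phi)=1$ otherwise. The functions $f_\Phi$ and $Df_\Phi$ are computable in polynomial time, uniformly in $\Phi$.
\end{enumerate}
\bigskip

Hard instances are rare. Let $g^\theta$ denote the field obtained by rotating every vector of $g$ through the angle $\theta$.

\bigskip
\textbf{Theorem D.} There are absolute constants $C,c>0$ such that, for all $f\in\mathcal L$ and $t>0$, the set of $(v,\theta)\in\D\times[0,2\pi)$ with $\delta((f+v)^\theta)<t$ has measure at most $Ct^c$.
\bigskip

It follows that the periodic orbits in $\D$ of a Gaussian polynomial field of degree $d$ can be counted in time polynomial in $d$, with high probability (Corollary \ref{cor:gauss}).

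Besides \cite{GZ22}, the closest earlier work is the following. Guckenheimer \cite{Guc95} gave a method for verifying structurally stable phase portraits, and \cite{GZ24} computes the basins of attraction of structurally stable fields. Papadimitriou and Vishnoi \cite{PV16} proved PSPACE-completeness for discrete cycles and for approximate cycles. They pointed out that an approximate cycle may be far from any true one, and asked whether a true cycle can be approached in polynomial space. Our proof of Theorem C uses their encoding of formulas. For robust reachability and PSPACE, see \cite{Bla26}.

We also use several known ideas. The graph in our algorithm is a symbolic image with mean cycle weights \cite{Osi07}, based on Conley's chain recurrence \cite{Con78}. Rotated vector fields are due to Duff \cite{Duf53}. Qualitative closing lemmas go back to Pugh \cite{Pug67}; for planar chain recurrence see \cite{PP94}. Measuring errors relative to the speed of the flow is an idea of Liao. Measuring cost by the distance to ill-posed inputs, and then perturbing at random, is the approach of condition numbers and smoothed analysis \cite{BC13}.

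Sections \ref{sec:model} and \ref{sec:stab} contain preliminaries, and Section \ref{sec:lower} proves Theorem C. Section \ref{sec:test} describes a finite test which certifies the value of $N(f)$. Sections \ref{sec:closing} and \ref{sec:zeros} show how to close approximate orbits. This is used in Section \ref{sec:AB} to prove Theorems A and B. Section \ref{sec:D} proves Theorem D, and Section \ref{sec:hilbert} treats polynomial fields. The conclusion lists what remains open.

\section{Computability and complexity}\label{sec:model}

We use Euclidean and operator norms, and $\|f\|_1=\max|f|+\max|Df|$. The closed disk of radius $r$ about the origin is $\D_r$. The letters $C,c$ denote positive absolute constants that may change from line to line.

Computability is meant as in \cite{Wei00,GZ22}. A \emph{name} of $f$ is a sequence of rational polynomial fields $P_l$ with $\|f-P_l\|_1<2^{-l}$. Any finite part of a name of $f$ also begins a name of every field close to $f$. Hence an algorithm which never errs can halt only where $N$ is locally constant. To \emph{depict} a compact set is to approximate it in the Hausdorff metric by a finite union of rational balls. The flow $\phi_t$ of $f$ is computable from a name as long as the orbit stays in the interior of $\D$ \cite[Section 7]{GZ22}.

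For complexity we use oracle machines \cite{Ko91}. The machine submits a rational point $x\in\D$ and an integer $l$, and receives $f(x)$ and $Df(x)$ to within $2^{-l}$.

\section{Stability of the number of periodic orbits}\label{sec:stab}

\subsection{Classical theory}

An \emph{$\varepsilon$-pseudo-orbit} of $f$ is a Lipschitz curve $\gamma$ with $|\gamma'-f(\gamma)|\le\varepsilon$ almost everywhere. A point is \emph{chain recurrent} if, for every $\varepsilon>0$, some closed $\varepsilon$-pseudo-orbit in $\D$ passes within $\varepsilon$ of it.

We use the Poincar\'e--Bendixson theorem and the following standard facts \cite{Per01}. A periodic orbit is hyperbolic when the time average of the divergence along it is nonzero, and attracting when this average is negative. A hyperbolic orbit in the interior of the domain persists under $C^1$ perturbation. It has arbitrarily small neighborhoods that trap sufficiently accurate pseudo-orbits, in forward or in backward time, and contain exactly one periodic orbit of each nearby field. By Bendixson's criterion and the index theorem,
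\begin{equation}\label{eq:bend}
\parbox{0.82\textwidth}{the closed region bounded by a periodic orbit of $g$ contains a point where $\dv g=0$ and a point where $\det Dg\ge0$.}
\end{equation}
A field in $\mathcal X(\D)$ is structurally stable if it has finitely many zeros and periodic orbits, all hyperbolic, and no saddle connection. Moreover $SS_2$ is dense in $\mathcal X(\D)$ \cite{Pei59}.

The next two lemmas are essentially in \cite{Duf53} and \cite{Pei59}.

\begin{lemma}\label{lem:rot}
Let $c_1,c_2$ be closed Lipschitz curves which avoid the zeros of $g$. Suppose that the tangent of $c_i$ makes an angle at most $\vartheta$ with $g^{\theta_i}$, where $2\vartheta<|\theta_1-\theta_2|\le1$. Then $c_1$ and $c_2$ are disjoint.
\end{lemma}

\begin{proof}
Every intersection is a crossing, and all crossings have the same sign. But closed plane curves have intersection number zero.
\end{proof}

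\begin{lemma}\label{lem:mult}
Let $\gamma$ be a periodic orbit of a $C^1$ field $g$, in the interior of the domain. There is a field $h$, supported in any given neighborhood of $\gamma$, such that $\|h\|_1\le C$, and $h=0$ and $\dv h=1$ on $\gamma$. If $N(g)<\infty$ and $\gamma$ is not hyperbolic, then fields arbitrarily close to $g$ have more periodic orbits than $g$.
\end{lemma}

\begin{proof}
The signed distance $u$ to $\gamma$ is $C^2$ near $\gamma$. Take $h=\chi(u/r)\,u\nabla u$, with $\chi$ a bump function and $r$ small.

For the second claim, let the support of $h$ avoid the other periodic orbits. The return map moves some point $x$ near $\gamma$, say towards $\gamma$. For small $t>0$ the return map of $g+th$ still moves $x$ towards $\gamma$, while $\gamma$ has become repelling. So there is a new periodic orbit between $x$ and $\gamma$. In the opposite case take $t<0$.
\end{proof}

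\subsection{Results about count-stable systems}

Fix a large integer $k$. For $\delta$ below a small absolute constant, put
\begin{equation}\label{eq:scales}
\alpha=\delta^k,\qquad\beta=\alpha^k,\qquad\sigma=\beta^k,\qquad\kappa=\sigma^k.
\end{equation}
We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le\delta^{-C}Y$ with $C$ independent of $k$. Only finitely many such estimates occur, and $k$ is chosen large compared with their exponents. Let $\|f\|_1\le1$, and let $0<R\le\kappa$ satisfy
\begin{equation}\label{eq:osc}
|Df(x)-Df(y)|\le\kappa\quad\text{whenever }|x-y|\le R.
\end{equation}

Suppose now that $\delta(f)\ge\delta$, and put $N=N(f)$. Extend $f$ beyond $\D$ by the reflection $f(r,\varphi)=2f(1,\varphi)-f(2-r,\varphi)$ in polar coordinates, and let $\Omega=\D_{1+4R}$. The extension is $C^1$. Let $g$ be within $\delta/2$ of $f$ on $\Omega$, and let $|r-1|\le4R$. Then $x\mapsto g(rx)/r$ is at distance less than $\delta$ from $f$ on $\D$, so $g$ has exactly $N$ periodic orbits in $\D_r$. Therefore $f$ has the following property.

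\begin{quote}
\textbf{(H)} On $\Omega$ we have $\|f\|_1\le3$, and \eqref{eq:osc} holds with $C\kappa$ in place of $\kappa$. Every field within $\delta/4$ of $f$ has exactly $N$ periodic orbits in $\Omega$, and they lie in $\D_{1-4R}$.
\end{quote}
Property (H) also holds for $f^\theta$ when $|\theta|\le\theta_0:=\delta/100$. All perturbed fields considered under (H) have $C^1$ norm at most $4$.

\begin{lemma}\label{lem:stable}
Assume \textup{(H)}.
\begin{enumerate}
\item[(a)] If $x$ is interior to $\Omega$ and $|f(x)|\le\delta^3$, then $|\tr Df(x)|\ge\delta^3$ or $\det Df(x)\le-\delta^3$.
\item[(b)] If $\|g-f\|_1\le\delta/8$, the time average of $\dv g$ on each periodic orbit of $g$ has absolute value at least $\delta^2$.
\item[(c)] If $\|g-f\|_1\le\alpha$, the periodic orbits of the fields $g^\theta$, $|\theta|\le\theta_0$, fill $N$ disjoint compact annuli without zeros of $g$. The field $g$ crosses the boundary of each annulus at the angle $\theta_0$, either everywhere inwards or everywhere outwards.
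\end{enumerate}
\end{lemma}

We call these the \emph{annuli of $g$}.

\begin{proof}
(a) Suppose not. The traceless part of $Df(x)$ has determinant $q^2-p^2\ge-2\delta^3$, where $p$ and $q$ are the norms of its symmetric and antisymmetric parts. Increasing $q$ by $2\delta^{3/2}$ makes this determinant positive. So an affine perturbation of size $C\delta^{3/2}$ makes $x$ a zero with nonzero imaginary eigenvalues. A further arbitrarily small perturbation makes the field linear near $x$. It then has infinitely many periodic orbits, contrary to (H).

(b) Otherwise Lemma \ref{lem:mult} makes the orbit nonhyperbolic at cost $C\delta^2$, and then produces more than $N$ orbits.

(c) Each $g^\theta$ has exactly $N$ periodic orbits, all hyperbolic. They persist, so they form $N$ continuous families $\gamma_i(\theta)$. These curves are pairwise disjoint by Lemma \ref{lem:rot}, so each family sweeps out an annulus. The field $g$ crosses $\gamma_i(\theta_0)$ from left to right and $\gamma_i(-\theta_0)$ from right to left. The two curves have the same orientation, which gives the last claim.
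\end{proof}

\section{Proof of Theorem C}\label{sec:lower}

For the first item take $f\equiv(\delta,0)$. Fields at distance less than $\delta$ from $f$ have no zeros, so $N(f)=0$ and $\delta(f)\ge\delta$. Fix a smooth field $u$ which has a periodic orbit in $\D$ and equals $(1,0)$ outside $\D$. For $r=C\sqrt\delta$, the field $\delta u((x-q)/r)$ belongs to $\mathcal L$, has a periodic orbit in $B(q,r)$, and equals $f$ outside that ball. The disk contains $c/\delta$ disjoint balls of this radius, and the algorithm must make a query in each.

For the second item let $\Phi$ have $n\ge1$ quantifiers, and put $w=n+2$. We encode $\Phi$ by a sequence of nondecreasing maps of $\{-w,\dots,w\}$, using the recursion of \cite{PV16}. To each subformula with $j$ quantifiers and with values assigned to its free variables, we attach a sequence of maps. Its composite fixes every $y$ with $|y|>j$, and sends $0$ to $j+1$ if the subformula is true and to $-j-1$ if it is false. For $j=0$ one map suffices. For an existential quantifier, whose two instances are $\Psi_0$ and $\Psi_1$, we use in turn:
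\begin{enumerate}
\item the sequence of $\Psi_0$;
\item the map sending $[1,j]$ to $j+1$ and $[-j,0]$ to $0$;
\item the sequence of $\Psi_1$;
\item the map sending $y$ to $(j+1)\operatorname{sign}y$ for $|y|\le j$.
\end{enumerate}
Points not mentioned are fixed. A universal quantifier is treated symmetrically. In front of the sequence of $\Phi$ we put the map sending $y\ge0$ to $0$ and $y<0$ to $-w$. We obtain maps $\pi_0,\dots,\pi_{M-1}$ with $M\le2^{n+2}$, each computable in polynomial time from its index. The fixed points of their composite are $-w$ and, if $\Phi$ is true, $n+1$.

Fix a piecewise polynomial $C^4$ function $\Theta$ which is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and satisfies $\Theta'\ge c\min(\Theta,1-\Theta)\ge0$. With $\mu=1/(100w)$ and $K$ a large constant, set
\[
P_j(y)=\mu y+\pi_j(-w)+\sum_{i=-w}^{w-1}\bigl(\pi_j(i+1)-\pi_j(i)\bigr)\,\Theta\bigl(K(y-i-\tfrac12)\bigr).
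\]
Let $I=[-w-\frac12,w+\frac12]$, and call $[i-\frac14,i+\frac14]$ the $i$th \emph{lane}. Let $Q_j$ be any map within $\mu/2$ of $P_j$ in $C^1(I)$. Then $Q_j$ is increasing and maps $I$ into its interior. It maps lane $i$ into lane $\pi_j(i)$ with slope at most $2\mu$. If $Q_j(y)$ is in no lane, then $P_j(y)-\mu y$ is at least $1/5$ away from the integers, so $Q_j'(y)\ge cK/5-\mu\ge2$.

Consider a fixed point of $Q_{M-1}\circ\dots\circ Q_0$. Its orbit is either always in lanes or never in lanes, so the point is hyperbolic. The attracting fixed points correspond to the fixed points of the composite of the $\pi_j$. Attracting and repelling fixed points alternate, and the extreme ones attract. Hence there are three fixed points if $\Phi$ is true, and one otherwise.

It remains to realize these maps by a flow. Put $B(t)=\Theta(4t-2)$. The curves
\[
y(t)=y_0+B(t-j)\,(P_j(y_0)-y_0),\qquad j\le t\le j+1,
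\]
are the solutions of an $M$-periodic equation $y'=F(t,y)$ with transition maps $P_j$. For $|y|\le w+1$, the derivatives of $F$ up to order two are bounded by $\mathrm{poly}(n)$, and $F$ and $DF$ are computable in polynomial time by bisection for $y_0$. For $|y|\ge w+\frac14$ we have $F\operatorname{sign}y\le-B'(t-j)/5$. On $w+\frac12\le|y|\le w+1$, interpolate smoothly between $F$ and the function equal to $-1$ for $y>0$ and to $y+2w$ for $y<0$. Use the latter function for $|y|\ge w+1$.

Regard $2\pi t/M$ and $(y+2w)/(4w)$ as polar coordinates. This gives a $C^2$ field in $\mathcal X(\D)$ whose only zero is a linear source at the origin. Outside $I$, and away from this source, orbits move towards $I$ by a definite amount in each unit of time. By Gronwall's inequality, a $C^1$ perturbation of size $2^{-q(n)}$, with $q$ a large polynomial, preserves this behavior and changes each transition map by less than $\mu/2$ in $C^1(I)$. So every such perturbation has the required number of periodic orbits, all hyperbolic. There are no saddles, so the field is structurally stable. Multiplying it by $2^{-\mathrm{poly}(n)}$ puts it in $\mathcal L$. \qed

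\section{A discrete test for the number of periodic orbits}\label{sec:test}

The plan for Theorems A and B is as follows. We define a test at scale $\delta$ whose answer, when it gives one, is always correct. We then show that it gives an answer whenever $\delta\le\delta(f)$. For this we turn any approximate closed orbit that could obstruct the test into an extra periodic orbit of a nearby field.

In this section we assume only $\|f\|_1\le1$ and \eqref{eq:osc}, with $\delta$ and $R$ powers of $2$. Put
\[
\eta=\kappa^4R,\qquad\varepsilon=\kappa\eta,\qquad\Delta=\varepsilon/128,\qquad m=\varepsilon\Delta/1024.
\]
The vertices of a directed graph $G(f)$ are the closed squares of the grid of side $m$ that meet $\D$. Let $n=O(m^{-2})$ be their number. For a vertex $v$, let $x_v\in\D$ be its point nearest the origin. Let $f_v$ and $A_v$ be dyadic approximations of $f(x_v)$ and $Df(x_v)$ with error at most $m$. There is an edge $v\to v'$ if $v'$ meets the closed disk of radius $\varepsilon\Delta/8$ about $x_v+\Delta f_v$. The \emph{weight} of $v$ is $\tr A_v$. Since $|f|\le1$ and $|Df|\le1$, we have:
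\begin{enumerate}
\item[(G1)] If $p\in v$, $|t-\Delta|\le m$, and the orbit of $p$ stays in $\D$ up to time $t$, then every square containing $\phi_t(p)$ is a successor of $v$.
\item[(G2)] The polygon through the points $x_v$ of a walk, traversed in time $\Delta$ per edge, is an $\varepsilon$-pseudo-orbit in $\D$.
\end{enumerate}

Call $v$ \emph{slow} if $|f_v|\le2\eta/\kappa$, and \emph{safe} if $|f_v|\ge\eta/2$ and $|x_v|\le1-R$. Let $T(f)$ be the set of vertices $v$ with the following property. All vertices reachable from $v$, including $v$, are safe, and every closed walk of length at most $n$ among them has mean weight at most $-\alpha$. For a compact set $K$, let $\widehat K$ be the union of $K$ and the bounded components of its complement. The test \emph{succeeds} if:
\begin{enumerate}
\item[(T1)] For each connected component $K$ of the union of the slow squares, either $\det A_v\le-\sigma/4$ for all vertices $v\subset\widehat K$, or $|\tr A_v|\ge\delta^3/4$ for all of them.
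\item[(T2)] Every vertex on a closed walk of $G(f)$ is slow or belongs to $T(f)\cup T(-f)$.
\end{enumerate}
A \emph{terminal component} is a strongly connected component with no outgoing edge. The \emph{output} is the number of terminal components of $G(f)$ in $T(f)$ plus the number of terminal components of $G(-f)$ in $T(-f)$.

\begin{proposition}\label{prop:sound}
If the test succeeds, its output is $N(f)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a periodic orbit. Every large time is a sum of numbers in $[\Delta-m,\Delta+m]$. So by (G1), every square meeting $\gamma$ lies on a closed walk. These squares cannot all be slow, by (T1) and \eqref{eq:bend}. Hence $\gamma$ meets a square of $T(f)$ or of $T(-f)$.

Let $X$ be the union of the squares of $T(f)$, and let $p\in X$. By (G1) and safety, the forward orbit of $p$ stays in the interior of $\D$ and away from the zeros, and it lies in $X$ at all large times. So its limit set $\omega(p)$ is a periodic orbit in $X$.

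Sample a periodic orbit meeting $X$ at the times $j\Delta$. This gives an infinite walk in $T(f)$. Any finite part of it splits into cycles of length at most $n$ and a remainder of length at most $n$. Hence the mean divergence of the orbit is at most $-\alpha+C\kappa<0$, and the orbit is hyperbolic and attracting.

It follows that $\omega$ is locally constant on $X$, and so constant on each square. The successors of a square $v$ have connected union, which contains $\phi_\Delta(v)$. So $\omega$ is constant along edges. Thus every periodic orbit meeting $X$ is the value of $\omega$ on some terminal component, and it lies in the union of the squares of that component. Two terminal components with the same value therefore contain squares that share a point. By (G1) these squares have a common successor, so the components coincide.

The same argument applies to $-f$. No orbit is both attracting and repelling, so each is counted once.
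\end{proof}

\section{Closing approximate orbits}\label{sec:closing}

In this section we assume (H). A \emph{$\vartheta$-curve} of $g$ is a Lipschitz curve $c$ in $\D_{1+2R}$ which avoids the zeros of $g$ and satisfies
\[
|c'-g(c)|\le\vartheta\min(|g(c)|,R).
\]
Where $|g|\le R$, a curve whose tangent makes an angle at most $\vartheta$ with $g$ becomes a $\vartheta$-curve when it is traversed at speed $|g|$. We make this reparametrization without comment.

Along an $\alpha$-curve, the vector $g(c(t))$ changes by at most one percent in time $t_*=10^{-3}$. So every loop takes time more than $t_*$. By removing loops one at a time, a closed $\alpha$-curve splits into finitely many simple closed ones.

\begin{lemma}\label{lem:close}
Let $\|g\|_1\le4$, let $c$ be a simple closed $\alpha$-curve of $g$, and let $A\subset\Omega$ be a compact set without zeros of $g$. There is a field $h$ with $\|h\|_1\le C\alpha$, and $|h|\le C\alpha|g|$ on $A$, such that $g+h$ has a periodic solution $\tilde c$ with the same period as $c$, with $\tilde c(0)=c(0)$ and $|\tilde c-c|\le C\alpha R$.
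\end{lemma}

\begin{proof}
Write $v(t)=|g(c(t))|$, and measure time differences modulo the period. We first show that
\begin{equation}\label{eq:sep}
|c(t)-c(t')|\ge\tfrac{t_*}{16}\max(v(t),v(t'))\quad\text{if }|t-t'|>t_*.
\end{equation}
On the disk of radius $t_*v(t)/4$ about $c(t)$, the field is nearly constant. Any passage of $c$ through the concentric disk four times smaller crosses the diameter perpendicular to $g(c(t))$ within time $t_*$. All these crossings have the same direction. But the crossings of a Jordan curve along a segment alternate in direction. So the only crossing is at time $t$, and \eqref{eq:sep} follows by symmetry.

Divide the period into equal intervals $[t_j,t_{j+1}]$ of length between $t_*/2$ and $t_*$, with $t_0=0$. Let $\psi_j\ge0$ be a smooth bump of integral $1$ supported inside the $j$th interval, with $\psi_j+|\psi_j'|\le C$. Let $E(w)$ be the value at $t_{j+1}$ of the solution of
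\[
x'=g(x)+\psi_j(t)w,\qquad x(t_j)=c(t_j).
\]
By Gronwall's inequality, $E(w)-w$ is $\frac12$-Lipschitz for $|w|\le R$, and $|E(0)-c(t_{j+1})|\le C\alpha\min(v(t_j),R)$. So $E(w_j)=c(t_{j+1})$ for some $w_j$ with $|w_j|\le C\alpha\min(v(t_j),R)$. Joining these solutions gives a closed $C^2$ curve with
\[
\tilde c'=g(\tilde c)+e(t),\qquad|\tilde c-c|+|e|+|e'|\le C\alpha\min(v,R).
\]
For $|t-t'|\le t_*$ we have $|\tilde c(t)-\tilde c(t')|\ge v(t)|t-t'|/2$. For the other pairs, \eqref{eq:sep} holds for $\tilde c$ with half the constant. Thus $\tilde c$ is embedded, and $e$, as a function on its image, is $C\alpha$-Lipschitz.

Extend each component of $e$ to a $C\alpha$-Lipschitz function on $\Omega$, and truncate it between $\pm C\alpha|g|$. Call the result $h_0$. Let $h_1$ be its mollification at a small scale $r$. In the $r$-neighborhood of $\tilde c$, let $h_2$ be $e$ composed with the nearest-point projection. Then $h_1$ and $h_2$ are $C^1$, have derivative at most $C\alpha$, and are within $C\alpha r$ of $h_0$. Glue them with a cutoff of gradient at most $C/r$ that selects $h_2$ near $\tilde c$. For small $r$ this gives $h$.
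\end{proof}

\begin{corollary}\label{cor:annuli}
Let $\|g-f\|_1\le\alpha$ and $\|\bar g-g\|_1\le\alpha$, and suppose that $|\bar g-g|\le\alpha|g|$ on the annuli of $g$. Then every closed $\alpha$-curve of $\bar g$ lies in an annulus of $g$. If $\bar g=g=f$ and $f$ points into this annulus, the time average of $\dv f$ along the curve is at most $-\delta^2/2$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:close} to a simple closed piece $c$ of the curve, with $A$ the union of the annuli. On $A$, the field $\bar g+h$ is nonzero and makes an angle at most $C\alpha<\theta_0$ with $g$. By the Poincar\'e--Bendixson theorem it has a periodic orbit in each annulus. By (H) it has exactly one in each, and no others. So $\tilde c$, and hence $c(0)$, lies in an annulus. An $\alpha$-curve can cross the boundary of that annulus in only one direction, so the whole closed curve lies in it.

If the annulus is crossed inwards, its only periodic orbit $\tilde c$ is attracting. By Lemma \ref{lem:stable}(b), the average of $\dv(f+h)$ along $\tilde c$ is at most $-\delta^2$. So the average of $\dv f$ along $c$ is at most $-\delta^2+C\alpha+C\kappa$. This holds for every simple piece.
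\end{proof}

\section{Approximate orbits near equilibria}\label{sec:zeros}

This section proves the main technical statement.

\begin{proposition}\label{prop:main}
Assume \textup{(H)}, and let $0<\eta\le\kappa^2R$.
\begin{enumerate}
\item[(a)] No closed $\eta$-pseudo-orbit in $\D$ meets both $\{|f|\le\eta\}$ and $\{|f|\ge\eta/\kappa\}$.
\item[(b)] Let $K\subset\D_{1+R/2}\cap\{|f|\le\eta\}$ be a Jordan curve or a connected finite union of grid squares. Then either $\det Df\le-\sigma/2$ on $\widehat K$, or $|\dv f|\ge\delta^3/2$ on $\widehat K$.
\end{enumerate}
\end{proposition}

\subsection{Hyperbolic equilibria}

The following lemma holds for every sufficiently small $\sigma$, and does not use (H).

\begin{lemma}\label{lem:saddle}
Let $g(z)=0$ and $A=Dg(z)$, where $|A|\le4$, $|\det A|\ge\sigma$, and $|\tr A|\ge\sigma$ if $\det A>0$. Suppose that $|Dg-A|\le\sigma^{12}$ on $B(z,3\rho)$. Let a $\sigma^{12}\rho$-pseudo-orbit enter $B(z,\rho)$ at $x$, come within $\sigma^{10}\rho$ of $z$, and then leave at $y$. Then $z$ is a saddle. Moreover, one of the four open sectors at $z$ bounded by the eigenlines has the following property. Each of its points close enough to $z$ lies on a curve from $x$ to $y$ in $B(z,3\rho)\setminus\{z\}$ whose tangent makes an angle at most $\sigma$ with $g$.
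\end{lemma}

\begin{proof}
Take $z=0$. The pseudo-orbit $u$ satisfies $u'=Au+O(\sigma^{12}\rho)$, and $|Au|\ge\sigma|u|/4$.

Suppose that $\det A>0$, and put $V(u)=\det A\,|u|^2+|Au|^2$. By the Cayley--Hamilton theorem,
\[
V'=2\tr A\,|Au|^2+O(\sigma^{12}\rho|u|).
\]
This has the sign of $\tr A$ when $|u|\ge\sigma^8\rho$. Since $\sigma|u|^2\le V\le C|u|^2$, the pseudo-orbit cannot both come in and go out. So $z$ is a saddle.

Write $u=u_-+u_+$ for the stable and unstable components. The eigenvalues have absolute value at least $\sigma/4$, and the projections have norm at most $C/\sqrt\sigma$. Hence $|u_+|$ increases whenever $|u_+|\ge\sigma^9\rho$. It is smaller than this at the point near $z$, so $|x_+|\le\sigma^9\rho$. Likewise $|y_-|\le\sigma^9\rho$.

Consequently the segment from $x$ to $x^*=(1-\sigma^3)x_-$ makes an angle $O(\sigma^2)$ with $g$ at all its points. So does the segment from $y^*=(1-\sigma^3)y_+$ to $y$. Both bounds survive small changes of $x^*$ and $y^*$. The orbits of $u'=Au$ in $B(z,3\rho)$ make an angle $O(\sigma^{11})$ with $g$. Take a point close to $z$ in the sector between $x^*$ and $y^*$. The linear orbit through it runs inside $B(z,3\rho)$ from near $x^*$ to near $y^*$. Join it to $x$ and $y$ by segments.
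\end{proof}

\subsection{Nearly degenerate equilibria}

Assume the hypotheses of Proposition \ref{prop:main}, and put
\[
\tau=\eta/\beta,\qquad L=\tau/\beta^3,\qquad b=\tau/\beta^5,\qquad\rho=\tau/\sigma^{12}.
\]
All these numbers are much smaller than $R$. Let $Z$ be the set of zeros of $f$ in $\D_{1+3R}$ with $|\det Df|\ge\sigma$. For $z\in Z$ we have $|f(x)|\ge c\sigma|x-z|$ on $B(z,R)$. Let
\[
W=\{x:\ |x|<1+2R,\ |f(x)|<b,\ \operatorname{dist}(x,Z)>R/2\}.
\]
A point with $|x|<1+2R$ and $|f(x)|<b$ is either in $W$ or within $Cb/\sigma\le\sigma^{10}\rho$ of $Z$. If such a point has $|\det Df(x)|\ge2\sigma$, the inverse function theorem puts it within $Cb/\sigma$ of $Z$. So $|\det Df|<2\sigma$ on $W$, and Lemma \ref{lem:stable}(a) gives $|\tr Df|\ge\delta^3$ there.

\emph{The slow curve.} Let $\bar A$ be the mollification of $Df$ at scale $R$, so that $|\bar A-Df|\le C\kappa$ and $|D\bar A|\le C\kappa/R$. On $W$ it has one real eigenvalue $\lambda$ with $|\lambda|\ge\delta^3/2$, and another which is $O^*(\sigma)$. Let $e_1,e_2$ be corresponding unit eigenvectors, defined locally up to sign. Let $\ell_1,\ell_2$ be the dual basis. These vectors and covectors are $O^*(1)$, and their derivatives are $O^*(\kappa/R)$. Writing $f=ae_1+se_2$, we obtain
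\begin{equation}\label{eq:as}
da=\lambda\ell_1+O^*(\kappa),\qquad ds=O^*(\sigma).
\end{equation}
So $S=\{x\in W:a(x)=0\}$ is a $C^1$ one-dimensional manifold, whose tangent is within $O^*(\kappa)$ of $\pm e_2$. Call a component of $W$ \emph{attracting} if $\lambda<0$ on it, and \emph{repelling} otherwise. Reversing time exchanges the two types.

Let $W_0$ be the part of $W$ where $|f|<b/2$ and $|x|<1+R$. A \emph{base point} is a point $x\in W\cap\D_{1+R/2}$ with $|f(x)|\le\tau/\beta^2$. For a base point, $B(x,10L)\subset W_0$. By \eqref{eq:as}, $S$ meets this ball in one nearly straight arc, and $s$ varies on the ball by at most $\beta\tau$. The line $x+\R e_1(x)$ meets this arc in one point $\pi(x)$. This point depends continuously on $x$, and $|\pi(x)-x|\lesssim|a(x)|$.

\emph{Flattening.} We now turn the slowest part of $S$ into zeros, so that it can later be traversed in either direction. Let $\psi:[0,\infty)\to[0,1]$ be smooth, with $\psi^{-1}(1)=[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $\chi$ be a $C^1$ cutoff supported in $W$, equal to $1$ on $W_0$, with $|D\chi|\le C/b$. Define
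\[
g=f-\chi\,\psi(|s|/\tau)\,se_2.
\]
This does not depend on the sign of $e_2$. We have $|g-f|\le2\tau$ and $|Dg-Df|\lesssim\sigma+\beta^5$, so $\|g-f\|_1\le\alpha$. On $W_0$ we have $g=ae_1+\tilde se_2$, where $d\tilde s=O^*(\sigma)$. The function $\tilde s$ vanishes where $|s|\le\tau$, and has the sign of $s$ elsewhere.

We shall use the following consequence of the Lipschitz bound, valid for any $\bar g$ with $\|\bar g\|_1\le4$.
\begin{equation}\label{eq:seg}
\parbox{0.84\textwidth}{If $0<|\bar g(y)|\le R/2$, a segment starting at $y$, of length at most $\alpha|\bar g(y)|/50$ and at an angle at most $\alpha/10$ to $\bar g(y)$, is an $\alpha/2$-curve of $\bar g$.}
\end{equation}

\begin{lemma}\label{lem:land}
Suppose that $\bar g-g$ is parallel to $e_2$ and $\|\bar g-g\|_1\le\alpha$. Let $y$ be within $5L$ of a base point in an attracting component, with $0<|\bar g(y)|\le2\tau/\beta$. Then $y$ is the start of an $\alpha/2$-curve of $\bar g$, of length at most $|\bar g(y)|/\alpha^4$, of one of two kinds:
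\begin{enumerate}
\item a curve ending at a point of $S$ where $\bar g\ne0$;
\item an orbit converging to a zero $z\in S$ of $\bar g$, each of whose points $y'$ satisfies $|y'-z|\le|\bar g(y')|/\alpha^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the orbit of $\bar g$ as long as $|a|>\alpha^3|\bar g|$. By \eqref{eq:as}, $a'=\lambda a+O^*(\kappa|\bar g|)$, so $|a|$ decays exponentially at rate at least $\delta^3/4$. The length travelled from any point $y'$ onwards is therefore $\lesssim|\bar g(y')|/\alpha^3$. If this goes on forever, we are in the second case.

Otherwise we stop at a point $y_1$ with $|a(y_1)|\le\alpha^3|\bar g(y_1)|$ and $\bar g(y_1)\ne0$. This point is within $O^*(\alpha^3|\bar g(y_1)|)$ of $S$, and $\bar g(y_1)$ makes an angle $O^*(\alpha^3)$ with $S$. Go straight to the point of $S$ at distance $\alpha|\bar g(y_1)|/100$ ahead. This is allowed by \eqref{eq:seg}.
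\end{proof}

A \emph{track} is a piecewise monotone path in $S\cap W_0$ along which $g$ never points backwards. Equivalently, $s\ge-\tau$ when $e_2$ is oriented in the direction of travel. A track may be a single point.

A \emph{link} is a nonconstant $\alpha/2$-curve of $g$ with both ends on $S\cap W_0$. Its ends are not zeros of $g$, with two exceptions. In an attracting component a link may end with an orbit of the second kind in Lemma \ref{lem:land}. In a repelling component it may begin with such an orbit for the reversed time.

A \emph{circuit} is a closed path made of finitely many links, at least one, alternating with tracks.

\begin{lemma}\label{lem:circuit}
Every circuit lies in the annuli of $g$. No circle in $S\cap W_0$ consists of zeros of $g$.
\end{lemma}

\begin{proof}
Away from the zeros of $g$, a circuit is an $\alpha/2$-curve, so it crosses the boundary of each annulus in only one direction. If it is not contained in an annulus, it therefore avoids all of them. Suppose that such a circuit exists, and choose one with the fewest links.

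By erasing backtracks and loops, we make each track an embedded arc or a point. Different tracks are disjoint. Otherwise we could pass from one to the other at a common point and get a circuit with fewer links. In an attracting component a track ends where a link begins, so $g\ne0$ at its end. In a repelling component $g\ne0$ at its start. So each track has a forward direction, given by $g$ if the track is a point. A track containing a zero has positive length.

Choose a smooth field $v$, parallel to $e_2$ and supported near the tracks, with $|v|\le1$, which equals the forward vector $e_2$ near each track. Put $g_t=g+tv$ for small $t>0$. On the tracks $g_t=(\tilde s+t)e_2$ with $\tilde s\ge0$, so they are $\alpha$-curves of $g_t$. Compact parts of links are also $\alpha$-curves of $g_t$ when $t$ is small.

Consider a link that ends with an orbit converging to a zero $z$. Cut this orbit at the first point $y$ where $|g|=t/\beta$. The part before $y$ is an $\alpha$-curve of $g_t$, and $|y-z|\le t/(\beta\alpha^4)$. Apply Lemma \ref{lem:land} to $g_t$ at $y$. The resulting curve stays in $B(z,t/\beta^2)$. On this ball
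\[
\tilde s+t\ge t-O^*(\sigma t/\beta^2)>0.
\]
So the curve is of the first kind and ends on $S$. From there we follow $S$ forwards into the track that starts at $z$. Links that begin at a zero are treated symmetrically.

We have obtained closed $\alpha$-curves of $g_t$ which converge to the circuit as $t\to0$. For small $t$ they avoid the annuli of $g$, contrary to Corollary \ref{cor:annuli}.

Finally, suppose that a circle in $S\cap W_0$ consists of zeros. It avoids the annuli. Choosing $v=e_2$ along it makes it a closed $\alpha$-curve of $g_t$, which gives the same contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

(b) The connected set $K$ lies either in $W$ or within $Cb/\sigma$ of one point $z\in Z$. In the second case $\widehat K\subset B(z,R)$, and the claim follows from Lemma \ref{lem:stable}(a) applied at $z$.

In the first case, any loop in $K$ is homotopic in $W$ to its image under $\pi$. On this image $|s|\lesssim\beta\tau$, so it consists of zeros of $g$. By Lemma \ref{lem:circuit} it does not cover a circle of $S$, and hence it is contractible in $S$. So loops in $K$ have winding number zero about every point outside $W$. Each point of $\widehat K\setminus K$ is surrounded by a Jordan curve in $K$. Thus $\widehat K\subset W$, where $|\dv f|\ge\delta^3$.

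(a) Suppose that such a pseudo-orbit $\gamma$ exists. Where $|f|>\tau/\beta$, it is an $\alpha/2$-curve of $g$, because $|\gamma'-g(\gamma)|\le3\tau$. Each time at which $|f(\gamma)|\le\tau/\beta$ belongs to a maximal interval of one of two kinds:
\begin{enumerate}
\item an interval during which $\gamma$ is in $B(z,\rho)$ for some $z\in Z$, and comes within $\sigma^{10}\rho$ of $z$;
\item an interval during which $\gamma$ is in $W$ and $|f(\gamma)|<\tau/\beta^2$.
\end{enumerate}
These intervals are disjoint and finite in number. None contains a time at which $|f(\gamma)|\ge\eta/\kappa$. We modify $\gamma$ on each of them.

On an interval of the first kind we use Lemma \ref{lem:saddle}, noting that $g=f$ on $B(z,3\rho)$. It replaces $\gamma$ by an $\alpha/2$-curve of $g$ that passes as close to $z$ as we wish. We make this curve pass through a point outside the annuli of $g$.

Let $J$ be an interval of the second kind. By symmetry, suppose that it lies in an attracting component. Let $t_0$ be the first time in $J$ with $|f(\gamma)|=\tau/\beta$. Along $\gamma$ we have $a'=\lambda a+O^*(\beta\tau)$, so
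\begin{equation}\label{eq:small-a}
|a(\gamma(t))|\lesssim\tau/\beta\qquad(t\in J,\ t\ge t_0).
\end{equation}
Put $y(t)=\pi(\gamma(t))$. Let $t_{i+1}$ be the first time in $J$ after $t_i$ at which $y$ is at distance $L$ along $S$ from $y(t_i)$. Let $t_q$ be the last of these times. From $t_i$ to $t_{i+1}$, or to the end of $J$ if $i=q$, the curve $\gamma$ stays within $2L$ of $\gamma(t_i)$.

At $t_0$ we have $|s|\lesssim\tau/\beta$. At the end of $J$ we have $|s|\ge\tau/(2\beta^2)$, by \eqref{eq:small-a}. Hence $q\ge1$, and
\begin{equation}\label{eq:big-s}
|s|\ge\tau/(3\beta^2)\quad\text{on }B(\gamma(t_q),10L).
\end{equation}

For $i<q$, orient $e_2$ from $y(t_i)$ towards $y(t_{i+1})$. Let $\xi$ be the linear function given by $\ell_2$ at the point $\gamma(t_i)$. By \eqref{eq:small-a}, $\xi(\gamma)$ has a positive increment over $[t_i,t_{i+1}]$. On this interval
\[
\tfrac{d}{dt}\,\xi(\gamma)=s(\gamma(t_i))+O^*(\beta\tau).
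\]
So $s(\gamma(t_i))\ge-\tau/2$, and therefore $s\ge-\tau$ on all of $B(\gamma(t_i),10L)$. Every arc of $S$ in this ball with this orientation is a track.

We replace $\gamma$ on $[t_0,t_q]$ as follows. First use Lemma \ref{lem:land} to go from $\gamma(t_0)$ to $S$, arriving within $L/10$ of $y(t_0)$. Then follow tracks through $y(t_1),\dots,y(t_{q-1})$ towards $y(t_q)$. Stop at distance $\alpha\tau/(1000\beta^2)$ before $y(t_q)$. By \eqref{eq:big-s}, $g$ points forwards there and has length at least $\tau/(3\beta^2)$. Finally go straight to $\gamma(t_q)$. By \eqref{eq:small-a}, this segment makes an angle $O^*(\beta/\alpha)$ with $g$, so \eqref{eq:seg} applies. On the rest of $J$ we have $|f(\gamma)|>\tau/\beta$, and no change is needed.

If $|f(\gamma)|\le\eta$ at some time in $J$, that time lies in some $[t_i,t_{i+1}]$. Then $|s|\le\tau$ on $B(\gamma(t_i),10L)$, so the new track contains a zero of $g$.

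The modified curve is a circuit or, if there is no interval of the second kind, a closed $\alpha/2$-curve of $g$. Since $\gamma$ meets $\{|f|\le\eta\}$, the modified curve contains a point outside the annuli of $g$. This contradicts Lemma \ref{lem:circuit} or Corollary \ref{cor:annuli}. \qed

\section{Proof of Theorems A and B}\label{sec:AB}

\begin{proposition}\label{prop:complete}
If $\delta(f)\ge\delta$, the test of Section \ref{sec:test} succeeds.
\end{proposition}

\begin{proof}
Here $\eta=\kappa^4R$ and $\varepsilon=\kappa\eta$. The slow squares lie in $\{|f|\le3\eta/\kappa\}$, so Proposition \ref{prop:main}(b) gives (T1).

For $|\theta|\le\theta_0$ the field $f^\theta$ satisfies (H). By Proposition \ref{prop:main}(b) and \eqref{eq:bend}, none of its periodic orbits lies in $\{|f|\le\eta/\kappa\}$. By part (a) they all avoid $\{|f|\le\eta\}$. So the annuli of $f$ lie in $\{|f|>\eta\}\cap\D_{1-4R}$. In $\{|f|>\eta\}$, every $\varepsilon$-pseudo-orbit is an $\alpha$-curve. By Proposition \ref{prop:main}(a) and Corollary \ref{cor:annuli},
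\begin{equation}\label{eq:inannulus}
\parbox{0.82\textwidth}{a closed $\varepsilon$-pseudo-orbit in $\D$ that meets $\{|f|\ge\eta/\kappa\}$ lies in an annulus of $f$.}
\end{equation}

Let $v$ be a vertex on a closed walk which is not slow. By (G2) and \eqref{eq:inannulus}, $x_v$ lies in an annulus. Suppose that $f$ points into it. Then no walk from $v$ leaves the annulus, so all vertices reachable from $v$ are safe. By Corollary \ref{cor:annuli}, closed walks among them have mean weight at most $-\delta^2/2+C\kappa\le-\alpha$. Thus $v\in T(f)$. If $f$ points outwards, the same argument gives $v\in T(-f)$. This proves (T2).
\end{proof}

\begin{proof}[Proof of Theorem B]
For $f\in\mathcal L$ we can take $R=\kappa$. Run the test for $\delta=2^{-j}$, with $j$ increasing, until it succeeds. By Propositions \ref{prop:sound} and \ref{prop:complete} the output is correct, and it appears at the latest when $\delta\le\delta(f)$.

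The graphs have $n=\delta^{-O(1)}$ vertices, and all numbers have $O(\log n)$ bits. Connected components, the sets $\widehat K$ and terminal components are determined by reachability questions. So is the condition on mean weights, using the graph of triples (vertex, length, accumulated weight), which has size $n^{O(1)}$. Reachability can be decided in time $n^{O(1)}$. By Savitch's theorem \cite{Sav70} it can also be decided in space $O(\log^2n)$, with edges recomputed when needed.
\end{proof}

\begin{proof}[Proof of Theorem A]
\emph{The algorithm.} From a name of $f$ we compute a bound on $\|f\|_1$, and rescale so that $\|f\|_1\le1$. For each $\delta=2^{-j}$ we compute an $R$ satisfying \eqref{eq:osc} from a polynomial approximation, and run the test. The procedure never errs, so it halts only on count-stable fields. It halts on all of them by Proposition \ref{prop:complete}.

Suppose that the test has succeeded, and let $X_\gamma$ be the union of the squares in the terminal component of an attracting orbit $\gamma$. This compact set contains $\gamma$ and lies in its basin. An open ball meets $\gamma$ if and only if every orbit starting in $X_\gamma$ visits it. A closed ball misses $\gamma$ if and only if it misses $\phi_t(X_\gamma)$ for some rational $t>0$. For rational balls, both conditions are semidecidable by compactness. Cover $\D$ by small closed balls, and verify for each that it misses $\gamma$ or that the open ball of twice the radius meets $\gamma$. This depicts $\gamma$. Repelling orbits are handled by reversing time.

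\emph{Necessity of \textup{(i)--(iii)}.} Let $f$ be count-stable, scaled so that $\|f\|_1\le1$. Lemma \ref{lem:stable}(a) gives (i). Apply Proposition \ref{prop:main}(b) to a Jordan curve of zeros. The first alternative is impossible, because the zeros would be isolated. In the second, the flow would preserve the enclosed region but change its area. This proves (ii). By \eqref{eq:inannulus}, a chain recurrent point with $f\ne0$ lies in the annuli of $f$ for every small $\delta$. As $\delta\to0$ these shrink to the periodic orbits, which are hyperbolic and interior. This proves (iii).

\emph{Sufficiency.} Assume (i)--(iii). Let $g_j\to f$ in $C^1$, and let $\gamma_j$ be a periodic orbit of $g_j$. Pass to a subsequence converging in the Hausdorff metric to a continuum $K$. All points of $K$ are chain recurrent.

Suppose that $K$ consists of zeros. If it contains a nondegenerate zero, it is a single point, near which $\det Df<0$ or $\dv f\ne0$ by (i). Otherwise, by (i), $Df$ has rank one and nonzero trace on $K$. Then $K$ is locally contained in $C^1$ arcs, so it is a point, an arc or a Jordan curve. The last case is excluded by (ii). In all remaining cases $K$ does not separate the plane, so the regions bounded by the $\gamma_j$ eventually lie in any given neighborhood of $K$. This contradicts \eqref{eq:bend}.

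So by (iii), $K$ meets an interior hyperbolic orbit of $f$, and $\gamma_j$ is the continuation of that orbit for large $j$. Taking $g_j=f$ shows that $N(f)<\infty$. The general case shows that fields near $f$ have no periodic orbits other than these continuations.

\emph{Maximality.} Let $N$ be computable on $U\supset SS_2$, and let $f\in U$. Since computable maps are continuous, there is an open ball $B\subset\mathcal X(\D)$ about $f$ such that $N$ takes the finite value $N(f)$ on $B\cap SS_2$. Suppose that some $g\in B$ has $N(f)+1$ or more periodic orbits. Lemma \ref{lem:mult} makes $N(f)+1$ of them hyperbolic by a small perturbation. They then persist on an open subset of $B$, and this subset meets $SS_2$, a contradiction. So $N\le N(f)$ on $B$. By Lemma \ref{lem:mult} again, all periodic orbits of $f$ are hyperbolic. Hence $N\ge N(f)$ near $f$, and $f$ is count-stable.
\end{proof}

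\section{Proof of Theorem D}\label{sec:D}

We may assume that $t$ is small. In this section we discard \eqref{eq:scales} and define $s,\sigma,\rho,\eta$ by
\[
\sigma=s^{10},\qquad\rho=\sigma^{13},\qquad\eta=\sigma^{12}\rho,\qquad t=\eta^{10}.
\]
We show that the exceptional set has measure $O(s)$. Extend $f$ by reflection as before, so that $Df$ is $C$-Lipschitz. We may restrict $\theta$ to an interval of length $1$.

\emph{Equilibria.} We start with a quantitative form of Sard's theorem. Cover $\D$ by $O(s^{-4})$ squares of side $s^2$. Suppose that a square contains a point where $|\det Df|\le s$. Its image is then within $O(s^4)$ of a parallelogram of diameter $O(s^2)$ and area $O(s^5)$. So the $s^3$-neighborhood of the image has area $O(s^5)$. After discarding a set of $v$ of area $O(s)$, the field $g=f+v$ has $|\det Dg|>s$ at all points of $\D$ where $|g|\le s^3$. Fix such a $v$.

By the inverse function theorem, each $x\in\D$ with $|g(x)|\le s^4$ is within $C|g(x)|/s$ of a zero with $|\det Dg|\ge s/2$. Let $Z$ be the set of these zeros. They are $cs$-separated, so there are $O(s^{-2})$ of them. If $z\in Z$ and $\det Dg(z)>0$, then $\tr Dg^\theta(z)$ is a sinusoid in $\theta$ with amplitude at least $\sqrt s$. Discard the $\theta$ for which one of these traces has absolute value less than $s^4$. They form a set of measure $O(s)$. For the remaining $\theta$, Lemma \ref{lem:saddle} applies to $g^\theta$ at every $z\in Z$.

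\emph{Three types of bad angle.} Suppose that $\delta(g^\theta)<t$. Since balls are connected, some $\bar g$ within $t$ of $g^\theta$ is not count-stable. Its zeros are hyperbolic, so condition (iii) of Theorem A fails at some point $p$. Let $K$ be a Hausdorff limit of closed pseudo-orbits of $\bar g$ which pass closer and closer to $p$, with errors tending to zero. Then $K$ contains the whole $\bar g$-orbit of $p$.

This orbit cannot stay in a ball $B(z,2\rho)$ with $z\in Z$. If it did, its velocity would be a nonzero bounded solution on $\R$ of $u'=B(\cdot)u$, with $|B-Dg^\theta(z)|\le\sigma^{12}$. This is impossible, because one of the quadratic forms $V$ and $|u_+|^2-|u_-|^2$ from the proof of Lemma \ref{lem:saddle} has a definite derivative along such solutions.

If $|g|\ge\eta$ on $K$, then $K$ contains a periodic orbit of $\bar g$. This orbit cannot be both hyperbolic and interior, since $K$ would then coincide with it. So one of the following holds:
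\begin{enumerate}
\item[(a)] a closed $2t$-pseudo-orbit of $g^\theta$ in $\D$ comes within $\sigma^{10}\rho$ of some $z\in Z$ and also leaves $B(z,\rho)$;
\item[(b)] $\bar g$ has a nonhyperbolic periodic orbit $\Gamma$ in $\{|g|\ge\eta\}$;
\item[(c)] $\bar g$ has a periodic orbit $\Gamma$ in $\{|g|\ge\eta\}$ which touches $\partial\D$.
\end{enumerate}

\emph{Type \textup{(a)}.} Apply Lemma \ref{lem:saddle} to each passage that comes within $\sigma^{10}\rho$ of $Z$. Elsewhere $|g|\ge\eta$. We obtain a sector at $z$ in which every point near $z$ lies on a closed curve making an angle at most $\sigma$ with $g^\theta$. The sector has opening at least $c\sqrt s$, because $|\det Dg(z)|\ge s/2$. By Lemma \ref{lem:rot}, sectors at the same $z$ are disjoint when their values of $\theta$ differ by more than $2\sigma$. So the angles of type (a) have measure $O(\sigma s^{-5/2})$.

\emph{Type \textup{(b)}.} Let $T$ and $\nu$ be the unit tangent and normal of $\Gamma$. Along $\Gamma$ we have $\dv\bar g=(\log|\bar g|)'+\langle D\bar g\,\nu,\nu\rangle$, and the divergence has mean zero. So the equation $w'=\langle D\bar g\,\nu,\nu\rangle w$ has a positive periodic solution, which we normalize by $\max w=1$.

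For $|u|\le\sqrt t$, put $\Gamma_u=\Gamma+uw\nu$. By Taylor's formula for $g^\theta$, both $\Gamma_u'$ and $g^\theta(\Gamma_u)$ have the form
\[
\bigl(|\bar g|+O(\sqrt t)\bigr)T+\bigl(uw'+O(t)\bigr)\nu.
\]
So the closed curves $\Gamma_u$ make an angle $O(t/\eta^2)$ with $g^\theta$. We have $w\ge1/2$ on an arc of length $c\eta$, and the curvature of $\Gamma$ is $O(1/\eta)$. Hence these curves cover an area at least $c\eta\sqrt t$. By Lemma \ref{lem:rot}, the covered regions are disjoint when the values of $\theta$ differ by more than $Ct/\eta^2$. So the angles of type (b) have measure $O(\sqrt t/\eta^3)$.

\emph{Type \textup{(c)}.} Divide $\partial\D$ into $O(1/\sqrt t)$ arcs of length at most $\sqrt t$. Suppose that orbits $\Gamma_1,\Gamma_2$ for the angles $\theta_1,\theta_2$ touch the same arc. Since $\Gamma_2$ is tangent to the arc and has curvature $O(1/\eta)$, a translation by $O(t/\eta)$ makes it meet $\Gamma_1$. The translate makes an angle $O(t/\eta^2)$ with $g^{\theta_2}$. Lemma \ref{lem:rot} gives $|\theta_1-\theta_2|=O(t/\eta^2)$. So the angles of type (c) have measure $O(\sqrt t/\eta^2)$.

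All three bounds are $O(s)$. \qed

\section{Connections with Hilbert's 16th problem}\label{sec:hilbert}

Random polynomial fields have been studied in \cite{Lun20}. Theorems B and D give the following algorithmic result about them.

\begin{corollary}\label{cor:gauss}
Let $p$ be a polynomial field of degree $d$ with independent standard Gaussian coefficients in the monomial basis, and let $0<\epsilon<1$. With probability at least $1-\epsilon$, the number $N(p)$ is computed from the coefficients in time polynomial in $d/\epsilon$. In particular $N(p)\le(2d/\epsilon)^C$ with this probability.
\end{corollary}

\begin{proof}
Take $M=(2d/\epsilon)^C$. With probability at least $1-\epsilon/2$, the fields $p/M$ and $f=(p-p(0))/M$ lie in $\mathcal L$, and $v=p(0)/M$ lies in $\D$. The vector $v$ is independent of $f$ and has density at most $M^2$. The law of $p$ is invariant under $p\mapsto p^\theta$. By Theorem D, $\delta(p/M)<t$ has probability at most $\epsilon/2+CM^2t^c$. Choose $t$ so that the second term is $\epsilon/2$, and apply Theorem B.
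\end{proof}

Theorem A also reaches the whole plane. Let $\mathcal P_d$ be the space of polynomial fields of degree at most $d\ge1$. The Poincar\'e compactification of $p\in\mathcal P_d$ is an analytic field on the sphere, computable from the coefficients. The equator is invariant, and the open northern hemisphere carries the orbits of $p$.

Let $\Sigma_d$ consist of those $p$ whose compactification has only hyperbolic zeros and hyperbolic periodic orbits, and no saddle connection outside the equator. Sotomayor \cite{Sot85} proved that $\Sigma_d$ is open and dense in $\mathcal P_d$. Saddle connections on the equator do occur, so \cite[Theorem B]{GZ22} does not apply to the compactification.

\begin{corollary}
There is an algorithm which, given $d$ and the coefficients of $p\in\Sigma_d$, returns the number of limit cycles of $p$ in the whole plane.
\end{corollary}

\begin{proof}
Along the equator the zeros alternately attract and repel, so there is no cycle of saddle connections. By Poincar\'e--Bendixson theory, the compactified flow then has finitely many periodic orbits, and these and the zeros form its chain recurrent set.

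Project stereographically so that the closed northern hemisphere becomes $\D$. For all $r>1$ close to $1$, the projected field satisfies (i)--(iii) on $\D_r$. Run the algorithm of Theorem A in parallel on the disks $\D_{1+1/j}$, after rescaling, until one computation halts.

The equator is a periodic orbit exactly when it contains no zero. This is decidable, because its zeros are simple. Every other periodic orbit that was found lies strictly inside or strictly outside the unit circle. Depict the orbits until all of these others have been classified, and count those inside.
\end{proof}

\section{Conclusion}

For $C^1$ fields on the disk, the number of periodic orbits is computable exactly as far as continuity permits. For fields with Lipschitz derivative, the cost is polynomial in the inverse distance to a change of the count, and this cannot be improved beyond the exponent. We have made no attempt to optimize the exponents, which are large.

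We have not determined the exact domain of computability inside $\mathcal P_d$, when only the coefficients may be perturbed. That question is tied to an open problem of Sotomayor, which asks whether a multiple limit cycle of odd multiplicity can be structurally stable in $\mathcal P_d$; see \cite{San23}. We also do not know whether the number of limit cycles is computable for every field with rational coefficients, or whether its maximum over $\mathcal P_d$ has a computable bound.

\end{document}
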